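\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\theenumi}{\roman{enumi}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}

\begin{document}

\title[Cannibalistic classes and boundaries]{Cannibalistic classes and boundaries of highly connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55N22; Secondary 55N34, 55Q45, 57R60}

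\begin{abstract}
We use cannibalistic classes to study which framed manifolds bound $k$-connected manifolds, for fixed $k$ and in high dimensions. We show that $24x$ bounds whenever $x$ is a class in the $d$th stable stem of Adams filtration at least $C_k\log d$. The number $24$ is optimal and is already attained in string bordism. Apart from the three cases seen by $KO$ and $TMF$, almost all members of every periodic family bound.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\tau$ be the Thom class of a vector bundle in some cohomology theory. An operation $\psi^g$ multiplies $\tau$ by a class $\theta^g$ on the base, Bott's cannibalistic class. For a universal bundle, these classes describe how the cells of the bordism spectrum are attached to the bottom cell. They therefore help to decide which framed manifolds become boundaries. For string bundles and Morava $E$-theory of height two they were computed by Laures and Olbermann \cite{LO}, with the aim of finding out how much of $MString$ is accounted for by topological modular forms.

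In this paper we treat all connective covers at once. Let $MO\langle k\rangle$ and $MU\langle k\rangle$ be the Thom spectra of the $(k-1)$-connected covers of $BO$ and $BU$. There are maps
$$S\lra MU\langle 2k\rangle\lra MO\langle 2k\rangle,$$
and every nonzero element of $\pi_*S$ survives once $k$ is large enough. Spin bordism maps to $ko$ and detects $v_1$-periodic families at the prime $2$. String bordism maps to $tmf$ \cite{AHR} and detects $v_2$-periodic families at the primes $2$ and $3$. One might expect the later stages to detect families of larger order, at other primes, or of greater height. We will show that this never happens.

\begin{thm}\label{main}
For every $k$ there is a constant $C$ with the following property. If $d\ge 2$ and $x\in\pi_dS$ has Adams filtration at least $C\log d$ at every prime, then $24x$ maps to zero in $\pi_dMU\langle 2k\rangle$, and hence in $\pi_dMO\langle 2k\rangle$. For $k\ge 3$ no smaller positive integer can replace $24$.
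\end{thm}

For comparison, the Adams filtration in the $d$th stem ranges up to a linear function of $d$. Suppose that $x$ is as in the theorem, that it is represented by a framed homotopy sphere $\Sigma$, and that $d\ge 4k$. Then surgery below the middle dimension shows that the connected sum of $24$ copies of $\Sigma$ bounds a $(2k-1)$-connected manifold. If the order of $x$ is prime to $6$, then $\Sigma$ itself does.

The factor $24$ has a chromatic origin. Call a pair $(n,p)$ of a height and a prime \emph{exceptional} if it is one of
$$(1,2),\qquad (2,2),\qquad (2,3).$$

\begin{thm}\label{vn}
Suppose $n\ge1$ and $(n,p)$ is not exceptional. For every $k$ there is a class $u\in\pi_*MU\langle 2k\rangle_{(p)}$ whose $MU$-Hurewicz image is a positive power of $v_n$ modulo $(p,v_1,\ldots,v_{n-1})$, such that multiplication by $u$ factors through an $MU$-module.
\end{thm}

A \emph{$v_n$-periodic family} is a sequence $x_t=f\circ v^t\circ i$ in $\pi_*S$. Here, $v$ is a $v_n$-self map of a finite $p$-local spectrum of type $n$, the map $i$ comes from a sphere and $f$ goes to a sphere.

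\begin{cor}\label{families}
Suppose $n\ge 1$ and $(n,p)$ is not exceptional, and let $k$ be arbitrary.
\begin{enumerate}
\item All but finitely many members of any $v_n$-periodic family map to zero in $\pi_*MU\langle 2k\rangle$.
\item The spectrum $L_{K(n)}MU\langle 2k\rangle$ is complex orientable. If $G\subset{\mathbb S}_n$ is a finite subgroup of the Morava stabilizer group of order divisible by $p$, there is no unital map from $MU\langle 2k\rangle$ or $MO\langle 2k\rangle$ to $E_n^{hG}$.
\end{enumerate}
\end{cor}

The closest earlier work is that of Hovey and Ravenel. In \cite{HR} they compare these bordism spectra with $BP$ after smashing with finite complexes, and they consider Thom spectra over Wilson spaces. We borrow both ideas. Hovey \cite{Hov} studies $v_n$-elements in the same spectra, and his Proposition 2.3.2 rules out the orientation in (ii) for $n=p-1$ and $p>3$. Chatham \cite{Cha} shows that such an orientation does exist for a Wilson space. Boundaries of manifolds whose connectivity is comparable to their dimension are studied in \cite{Sto}, \cite{BHS} and \cite{Abd}. We work in the opposite range, where the connectivity is fixed.

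The proof starts from the $\Theta^k$-structures of Ando, Hopkins and Strickland \cite{AHS}, which are recalled in section \ref{classes}. In section \ref{action} we show that at finite height such a structure comes from a cubical structure. The leading term of a cannibalistic class then prevents an automorphism of order $p$ from fixing it, unless $(n,p)$ is exceptional. Section \ref{transfers} turns this into a sequence of $v_j$-elements which factor through $MU$-modules, with exponents bounded independently of $j$. Only about $\log d$ of them matter in the $d$th stem, and section \ref{framed} deduces the theorems from this.

Two questions remain open. We do not know whether the hypothesis on the filtration can be dropped for large $d$. We also do not obtain the $2$-local splitting of $MString$ in the style of Anderson, Brown and Peterson, which concerns the exceptional pair $(2,2)$.

\section{Highly connected bundles and characteristic classes}\label{classes}

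In this section we introduce a torsion free model for $MU\langle 2k\rangle$ and the characteristic class which compares its Thom class with the complex one.

\begin{convention}
We fix $k\ge3$ and a prime $p$, and we localize all spectra at $p$. We write $F$ for the formal group law of $MU$ and $v_j$ for the coefficient of $x^{p^j}$ in $[p](x)$. Set $I_j=(v_0,\ldots,v_{j-1})$ and $I=\bigcup I_j$. The classes $v_1,v_2,\ldots$ are part of a system of polynomial generators of $MU_*$. Modulo $I_j$, the class $v_j$ is invariant and $[p](x)$ is a power series in $x^{p^j}$. A homotopy class and its $MU$-Hurewicz image carry the same name.
\end{convention}

The complex orientation of $ku$ gives an infinite loop map
$$W=\Omega^\infty\Sigma^{2k}MU\lra\Omega^\infty\Sigma^{2k}ku=BU\langle 2k\rangle.$$
On Thom spectra it induces a map of $E_\infty$-rings
$$N\lra M=MU\langle 2k\rangle.$$
Wilson \cite{Wil} has shown that $H_*(W;\Z_{(p)})$ is a polynomial algebra of finite type on generators of even degree. Set
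$$E=MU\wedge N,\qquad A=\pi_*E,\qquad \mathfrak k=\ker(A\to MU_*M).$$
By the Thom isomorphism, $A$ is a polynomial algebra over $MU_*$.

There is a Hopf algebroid $(A,\Lambda)$ with $\Lambda=MU_*E=A[b_1,b_2,\ldots]$. Its right unit $\eta$ is the Hurewicz map of $E$, and
$$g(x)=x+b_1x^2+b_2x^3+\cdots$$
is a strict isomorphism from $F$ to $\eta F$. The ideal $\mathfrak k$ is invariant. The $MU$-homology of an $N$-module is a comodule, and we call its primitives \emph{invariants}. For an $E$-module $Z$ we have
\begin{equation}\label{extended}
MU_*Z=\Lambda\otimes_\eta\pi_*Z,
\end{equation}
and the invariants are exactly the elements of $\pi_*Z$.

\begin{definition}
A power series $f(x_1,\ldots,x_l)$ is \emph{rigid} if it equals $1$ whenever one variable is zero. Its coboundary is the rigid series
$$\delta f(x_0,\ldots,x_l)=\frac{f(x_0+_Fx_1,x_2,\ldots,x_l)}{f(x_0,x_2,\ldots,x_l)\,f(x_1,x_2,\ldots,x_l)}.$$
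We call $f$ a \emph{cocycle} if it is rigid and both $f$ and $\delta f$ are symmetric.
\end{definition}

For symmetric $f$, the symmetry of $\delta f$ is the usual $2$-cocycle identity in two of the variables.

The operation which replaces the coordinate $x$ by $g(x)$ multiplies the Thom class of a line bundle by $g(x)/x$. Hence the cannibalistic class of $(L_1-1)\cdots(L_l-1)$ over $(\C P^\infty)^l$ is
$$\theta^g_l=\delta^{l-1}\bigl(g(x)/x\bigr).$$
For $l=k$ the class $x_1\cdots x_k$ lifts this bundle to $W$. So the bundle has two Thom classes in $E$-theory, one from $N$ and one from $MU$. Let
$$s=\tau_N/\tau_{MU}\in A[\![x_1,\ldots,x_k]\!]$$
be their ratio. The next lemma is the construction of \cite{AHS} in our setting.

\begin{lemma}\label{cocycle}
The series $s$ is rigid, it is a cocycle modulo $\mathfrak k$, and
\begin{equation}\label{transform}
s(x_1,\ldots,x_k)=(\eta s)\bigl(g(x_1),\ldots,g(x_k)\bigr)\,\theta_k^g(x_1,\ldots,x_k).
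\end{equation}
\end{lemma}

\begin{proof}
The ratio of Thom classes is defined for every class in $MU^{2k}X$. It is natural and takes sums to products, which gives rigidity. With coefficients in $MU\wedge M$ it only depends on the image in $ku^{2k}X$. There, $s$ and $\delta s$ belong to the symmetric classes $x_1\cdots x_k$ and $\beta x_0\cdots x_k$, where $\beta$ is the Bott class. Finally, (\ref{transform}) compares the three Thom classes in $MU\wedge MU\wedge N$-theory.
\end{proof}

Let $c_{l,j}$ be the sum of those terms of $(x_1+\cdots+x_l)^j$ which are divisible by $x_1\cdots x_l$.

\begin{lemma}\label{leading}
\begin{enumerate}
\item If $g(x)=x+ax^{j+1}+\cdots$, then $\theta_l^g=1+a\,c_{l,j}$ up to terms of degree greater than $j$.
\item For the additive law, $\theta^g_l\equiv1+\sum_jb_jc_{l,j}$ modulo products of the $b_j$.
\item If $l\le m(p-1)$, then $c_{l,p^m-1}$ is nonzero modulo $p$.
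\end{enumerate}
\end{lemma}

\begin{proof}
The first two statements follow from the identity
$$c_{l,j}=\sum_{J\subset\{1,\ldots,l\}}(-1)^{l-|J|}\Bigl(\sum_{i\in J}x_i\Bigr)^j.$$
The $p$-adic expansion writes $p^m-1$ as a sum of $m(p-1)$ powers of $p$. Collect them into $l$ nonempty groups. No carries occur, so the corresponding multinomial coefficient is prime to $p$.
\end{proof}

\section{The action of the stabilizer groups}\label{action}

In this section we determine which automorphisms of a formal group can preserve the class $s$. A \emph{point} is a ring homomorphism $\alpha:A\to\kappa$ to an algebraically closed field, without regard to the grading. Its height is the height of $F$ over $\kappa$, which is $0$ in characteristic zero. An extension of $\alpha$ to $\Lambda$ is a power series $g$ over $\kappa$. Let $G_\alpha$ be the group of those extensions whose composite with $\eta$ is again $\alpha$. It consists of strict automorphisms of $F$, and it acts on the fibre $X_\alpha=\kappa\otimes_AMU_*X$ of each $N$-module $X$.

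\begin{thm}\label{stabilizers}
The group $G_\alpha$ is a finite $p$-group. Suppose that it contains an element $g$ of order $p$. Then
\begin{enumerate}
\item the height of $\alpha$ is $n=m(p-1)$ for an integer $m\ge1$, and $g(x)=x+ax^{p^m}+\cdots$ with $a\ne0$,
\item we have $n<k$,
\item if $\alpha(\mathfrak k)=0$, then $(n,p)$ is exceptional.
\end{enumerate}
\end{thm}

We prepare the proof with a finiteness statement and a reduction to cubical structures.

\subsection{The action at the additive formal group}

\begin{prop}\label{slice}
There are homogeneous elements $y_1,y_2,\ldots\in A$ of positive degree such that $A[\eta y_1,\eta y_2,\ldots]$ is a polynomial ring over $A$, and $\Lambda$ is free of finite rank $q$ over it, with a homogeneous basis containing $1$. If $p>k$ we can take $q=1$.
\end{prop}

\begin{proof}
Let $\mathfrak m$ be the maximal graded ideal of $A$, and let $h:A\to\Lambda/\mathfrak m\Lambda=\F_p[b]$ be the reduction of $\eta$. Modulo $\mathfrak m$ the law $F$ is additive and $s=1$. So (\ref{transform}) becomes
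\begin{equation}\label{origin}
(hs)\bigl(g(x_1),\ldots,g(x_k)\bigr)\,\theta^g_k=1.
\end{equation}
If $j+1$ is not a power of $p$, a generator of $MU_{2j}$ maps to $b_j$ modulo decomposables. If $j=p^m-1$ and $m(p-1)\ge k$, so does a multiple of a coefficient of $s$, by (\ref{origin}) and Lemma \ref{leading}. Hence there is a $j_0$ and, for each $j\ge j_0$, an element $y_j\in A_{2j}$ with $hy_j\equiv b_j$. For $p>k$ we can take $j_0=1$.

The algebra $\F_p[b]/(h\mathfrak m)$ is therefore finitely generated. At a geometric point of it we have $\theta_k^g=1$. For the additive law over a field of characteristic $p$, a rigid series $f$ with $\delta f=1$ satisfies $f^p=f(px_1,x_2,\ldots)=1$, and so $f=1$. Thus $g(x)=x$ is the only point, and the algebra is finite dimensional.

It follows that $\F_p[b]/(hy_j:j\ge j_0)$, a polynomial ring on $j_0-1$ generators, is finite over the image of $A$. By Noether normalization there are homogeneous $y_1,\ldots,y_{j_0-1}\in A$ which map to a system of parameters. Then $\F_p[b]$ is finite and free over the polynomial ring on all the $hy_j$. The graded Nakayama lemma gives the assertion.
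\end{proof}

\subsection{The action on cocycles}

The following lemma adapts Grothendieck's observation for abelian schemes that multiextensions in three or more variables are trivial \cite{Gro}.

\begin{lemma}\label{descent}
Let $F$ have finite height $n\ge2$ over $\kappa$. Then $\delta$ is injective on rigid series, and every cocycle in $l\ge4$ variables is the coboundary of a cocycle.
\end{lemma}

\begin{proof}
A rigid series with $\delta f=1$ is a homomorphism from $F$ to the multiplicative group over the domain $\kappa[\![x_2,\ldots,x_l]\!]$. It is trivial because the heights differ.

Now let $f$ be a cocycle. We write $F$ additively, suppress the last $l-4$ variables, and write $\delta_x$ for the coboundary in a variable $x$. For a power $e$ of $p$ set
$$\phi(y;x,z)=\prod_{j=1}^{e-1}f(jy,y,x,z),\qquad\psi(x,y,z)=\frac{\phi(y;x,z)}{\phi(z;x,y)}.$$
Any rigid series $h$ satisfies $\prod_j\delta h(jy,y)=h(ey)/h(y)^e$. Since $\delta f$ is symmetric, this gives the first of the identities
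$$\delta_x\phi=\frac{f(x_1,x_2,ey,z)}{f(x_1,x_2,y,z)^e},\qquad\delta_y\phi=\frac{f(x,ey_1,ey_2,z)}{f(x,y_1,y_2,z)^e},$$
and its analogue for $\delta_z\phi$. The second says that the $e$th power is a homomorphism on the commutative extension defined by $f(-,-,x,z)$. We obtain
\begin{equation}\label{psi}
\delta_x\psi=\frac{f(x_1,x_2,ey,z)}{f(x_1,x_2,y,ez)},\qquad\delta_y\psi=\frac{f(x,ey_1,ey_2,z)}{f(x,y_1,y_2,ez)}.
\end{equation}

Work modulo $[e](z)$, so that both denominators are $1$. For $t$ in the finite group scheme $F[e]$, the function $\psi(x,t,z)$ is multiplicative in $x$ and in $t$. Hence $\psi(ex,t,z)=\psi(x,et,z)=1$. Since $[e]$ is faithfully flat, $\psi(x,t,z)=1$. By (\ref{psi}) the series $\psi$ is then invariant under $y\mapsto y+t$. So $\psi(x,y,z)=f_e(x,ey,z)$ for a rigid series $f_e$ with
$$\delta_xf_e\equiv\delta_yf_e\equiv f\pmod{[e](z)}.$$
Two such series differ by a series which is multiplicative in $x$ and $y$. By the argument just given it equals $1$ for $y\in F[e']$ and all powers $e'$ of $p$, so it equals $1$. Thus the $f_e$ are compatible. They converge to a rigid series $f'$ with $\delta_xf'=\delta_yf'=f$. Since $\delta$ is injective and $f$ is symmetric, $f'$ is symmetric in $x,y$, and also in all variables other than $x$. Hence $f'$ is a cocycle.
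\end{proof}

\begin{proof}[Proof of Theorem \ref{stabilizers}]
The group is finite because $\Lambda$ is finite over $A\otimes A$ by Proposition \ref{slice}. The $i$th iterate of $x+ax^{j+1}+\cdots$ is $x+iax^{j+1}+\cdots$. So $G_\alpha$ is trivial in characteristic zero and a $p$-group otherwise.

Let $g$ have order $p$. The ring $\End(F)$ is a domain. At infinite height it has characteristic $p$, and $(g-1)^p=0$ is impossible. So the height $n$ is finite, and $(g-1)^{p-1}$ is $p$ times a unit. Therefore $g-1$ has height $m=n/(p-1)$, which is (i).

Suppose that a rigid series $f$ in $l$ variables satisfies
\begin{equation}\label{fixed}
f(x_1,\ldots,x_l)=f\bigl(g(x_1),\ldots,g(x_l)\bigr)\,\theta_l^g.
\end{equation}
Substituting $g$ changes $f$ only in degrees $\ge p^m$. Hence $\theta^g_l$ has no term of degree $p^m-1$, and Lemma \ref{leading} gives $n<l$. By (\ref{transform}) this applies to $s$ and proves (ii).

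If $\alpha(\mathfrak k)=0$ and $n\ge3$, then $s=\delta^{k-3}f$ for a cocycle $f$ in three variables, by Lemmas \ref{cocycle} and \ref{descent}. Since $\delta$ is injective and commutes with substitution of $g$, the series $f$ satisfies (\ref{fixed}). This gives $n<3$, a contradiction. So $n\le2$, and $p-1$ divides $n$. These are the exceptional pairs.
\end{proof}

\section{Transfers}\label{transfers}

In this section we construct the $v_j$-elements. With the classes of Proposition \ref{slice} form the $E$-module
$$P=E/(y_1,y_2,\ldots).$$
Then $MU_*P=\Lambda/(\eta y_1,\eta y_2,\ldots)$ is free of rank $q$ over $A$, with a basis containing $1$. So $H\Z_{(p)}\otimes_NP$ is finite and free. Since $P$ is connective, it is a finite $N$-module. Its $N$-linear dual $Q$ is again an $E$-module. The dual of the unit is a map
$$\tr:Q\lra N$$
which is surjective in $MU$-homology.

\begin{definition}
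Let $X$ be an associative $N$-algebra. A \emph{transfer} in $X$ is an element in the image of $\tr:\pi_*(Q\otimes_NX)\to\pi_*X$.
\end{definition}

The transfers form a two-sided ideal. Multiplication by a transfer factors through the $MU$-module $Q\otimes_NX$.

We also need a finite spectrum $D$ with even cells. For $p\ge5$ let $D=S$. For $p=3$ let $D$ be the $8$-skeleton of $BP$, whose cohomology is free of rank one over $\F_3[P^1]/(P^1)^3$. For $p=2$ let $D=DA(1)$, whose cohomology is free of rank one over the double of $A(1)$, see \cite{Mat}. The Euler characteristics are $1$, $3$ and $8$.

\begin{thm}\label{sequence}
There are integers $r,e\ge1$ and classes $u_0,u_1,\ldots\in\pi_*N$ with the following properties:
\begin{enumerate}
\item In $A$, each $u_j$ is a positive power of $v_j$ modulo $I_j$. For $j\ge r$ we have
$$u_j\equiv v_j^e\pmod{I_r+I_jI^{e-1}}.$$
\item Each $u_j$ is a transfer in $M\wedge D\wedge D^\vee$.
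\item If $(j,p)$ is not exceptional, $u_j$ is a transfer in $M$.
\end{enumerate}
\end{thm}

After two general lemmas we treat large and small $j$ separately.

\subsection{Invariants}

Write $\overline{MU}$ for the fibre of $S\to MU$ and $A^0$ for the ring of invariants of $A$. We use the nilpotence theorem \cite{DHS}: for any ring spectrum, the kernel of the $MU$-Hurewicz map consists of nilpotent elements.

\begin{lemma}\label{nilpotent}
For some $\nu$ the map $N\wedge\overline{MU}{}^{\wedge\nu}\to N$ is null as a map of $N$-modules. Every homogeneous element of $A^0$ has a power which comes from $\pi_*N$.
\end{lemma}

\begin{proof}
Let $c:J\to N$ be the fibre of $N\to P$. The module $J$ is finite, and $MU\wedge c$ is null because $E\to MU\wedge P$ is split injective. Regard $c$ as a homotopy class of the tensor algebra on the dual of $J$. It lies in the Hurewicz kernel, so $c^{\otimes\nu}=0$ for some $\nu$. The first claim follows because $N\wedge\overline{MU}\to N$ factors through $c$.

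Consequently the Adams--Novikov spectral sequence of $N$ converges and degenerates at a finite page. It is $p$-power torsion in positive filtration. By the Leibniz rule, a $p$-power of a given invariant survives.
\end{proof}

The next construction is the classical norm for a finite flat groupoid. For $a\in A$ let $\Nm(a)\in A$ be the determinant of multiplication by $\eta a$ on $MU_*P$.

\begin{lemma}\label{norm}
The element $\Nm(a)$ is invariant. Let $\mathfrak b$ and $\mathfrak c\subset\mathfrak d$ be invariant ideals of $A$, and let $\mathfrak t$ be an ideal of $A^0$.
\begin{enumerate}
\item If $a\in\mathfrak tA+\mathfrak b$, then $\Nm(a)\in\mathfrak t+\mathfrak b$.
\item If $w\in\mathfrak d$ is invariant modulo $\mathfrak c$ and $a\equiv w$ modulo $\mathfrak c$, then $\Nm(a)\equiv w^q$ modulo $\mathfrak c\mathfrak d^{q-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by $\eta a$ is a comodule map, so its determinant is invariant. For the same reason, the coefficients of the homogeneous polynomial $\Nm(\sum X_la_l)$ in indeterminates $X_l$ are invariant. Substitute elements of $\mathfrak t$ for the $X_l$ and use $\eta\mathfrak b\subset\mathfrak b\Lambda$ to obtain (i). In (ii), the matrix of $\eta a$ is congruent to the scalar $w$ modulo $\mathfrak c$.
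\end{proof}

\subsection{Large heights}

Let $\mathfrak t\subset A$ consist of the Hurewicz images of the transfers in $N$. By (\ref{extended}) it is the image of the invariants of $MU_*Q$. Hence it is an ideal of $A^0$.

\begin{prop}\label{large}
There are $r\ge k$ and $e\ge1$ such that for every $j\ge r$ some homogeneous element of $\mathfrak t$ is congruent to $v_j^e$ modulo $I_r+I_jI^{e-1}$.
\end{prop}

\begin{proof}
Let $B\subset\Lambda$ be the subring generated by $A$ and $\eta A$. Then $\Lambda$ is finite over $B$. By Theorem \ref{stabilizers}, all points of $A/I_k$ have trivial stabilizers. So the inclusion of the image of $B$ in $\Lambda/I_k\Lambda$ induces an injection on geometric points. Being finite, it induces a universal homeomorphism. For such an extension of $\F_p$-algebras every element has a $p$-power in the subring \cite[Tag 0CNF]{Sta}. By finiteness we can choose $r\ge k$ such that $\lambda^{p^r}\in B+I_k\Lambda$ for all $\lambda\in\Lambda$.

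From now on we compute modulo $I_r$. Write $[p](x)=V(x^{p^r})$. The identity $g(V(x^{p^r}))=(\eta V)(g(x)^{p^r})$ shows that
\begin{equation}\label{pseries}
\sum_{i\ge1}b_iV(y)^{i+1}\in B[\![y]\!].
\end{equation}
Give $b_i$ the weight $i+1$. Choose $w\ge2$ such that the monomials of weight at most $w$ generate $\Lambda$ over $B$, and set $f=2+3+\cdots+w$. Let $B'$ be the subring $B+I^{w+1}\Lambda$.

Fix $j\ge r$ and put $h=p^{j-r}$. All coefficients of $V$ lie in $I$. The coefficient of $y^h$ is $v_j$, and the earlier ones lie in $I_j$. For $1\le l,i<w$ let $a_{li}\in I^{i+1}$ be the coefficient of $y^{(l+1)h}$ in $V^{i+1}$. Then
$$a_{ll}\equiv v_j^{l+1}\pmod{I_jI^l},\qquad a_{li}\in I_jI^i\quad\text{for }i>l.$$
So $\Delta=\det(a_{li})$ is congruent to $v_j^f$ modulo $I_jI^{f-1}$, and it is homogeneous of the same degree. By (\ref{pseries}) we have $\sum_ia_{li}b_i\in B'$. Cramer's rule gives
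$$\Delta b_i\in I^{f-i-1}B'\qquad(1\le i<w).$$
A monomial $\mu$ of weight at most $w$ has at most $w$ factors, and $\Delta\in I^f$. Hence $\Delta^w\mu\in I^{wf-w}B'$, and therefore
$$\Delta^w\Lambda\subset B+I^{wf+1}\Lambda.$$

Since $\tr$ is onto in $MU$-homology, we can write $1=\tr(\sum\lambda_l\otimes z_l)$ with $\lambda_l\in\Lambda$ and $z_l\in\pi_*Q$. For $\lambda\in B$ we have $\tr(\lambda\otimes z_l)\in\mathfrak tA$. Multiplication by $\Delta^w$ now gives
$$\Delta^w\in\mathfrak tA+I^{wf+1}.$$
In the degree of $v_j^{wf}$ the ideal $I^{wf+1}$ is contained in $I_jI^{wf}$. Thus some homogeneous $a\in\mathfrak tA$ is congruent to $v_j^{wf}$ modulo $I_r+I_jI^{wf-1}$. Apply Lemma \ref{norm} with this ideal as $\mathfrak c$ and with $\mathfrak d=I_r+I^{wf}$. It shows that $\Nm(a)$ is the desired element, with $e=wfq$.
\end{proof}

\subsection{Small heights}

\begin{prop}\label{small}
Let $n\ge0$ and let $Y$ be a nonzero finite spectrum with even cells. Suppose that $(N\wedge Y)_\alpha$ is a projective $\kappa[G_\alpha]$-module for every point $\alpha$ of height $n$ with $\alpha(\mathfrak k)=0$. Then there is a class $u\in\pi_*N$ which is a positive power of $v_n$ modulo $I_n$ and a transfer in $M\wedge Y\wedge Y^\vee$.
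\end{prop}

\begin{proof}
Set $R=Y\wedge Y^\vee$ and $Z=Q\wedge R$. Then $MU_*(N\wedge R)$ is a matrix algebra over $A$. By (\ref{extended}), the Hurewicz images of the transfers form a two-sided ideal $\mathcal T$ in its ring of invariants. Let $\mathfrak t_Y$ be the ideal of those $c\in A^0$ with $c\cdot1\in\mathcal T$. We claim that $\alpha(\mathfrak t_Y)\ne0$ for every $\alpha$ as in the statement.

The group $G=G_\alpha$ acts freely on $\Spec\kappa[b]$, so $\kappa[b]$ is a Galois extension of $\kappa[b]^G$. Let $B_\alpha\subset\kappa[b]^G$ be the $\kappa$-span of the image of $\eta A$. The stabilizer of $\alpha$ is reduced as a group scheme, since the strict automorphisms of a formal group law of finite height form a pro-\'etale scheme. Therefore
$$\kappa[b]\otimes_{B_\alpha}\kappa[b]\cong\prod_G\kappa[b]\cong\kappa[b]\otimes_{\kappa[b]^G}\kappa[b].$$
By faithful flatness, $B_\alpha\to\kappa[b]^G$ is an epimorphism of rings. It is finite because the trace makes $\kappa[b]^G$ a quotient module of $\kappa[b]$. Hence it is onto. Galois descent now shows that the $G$-invariants of $Z_\alpha=\kappa[b]\otimes_\eta\pi_*Z$ are spanned over $\kappa$ by $\pi_*Z$.

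The map $Z_\alpha\to(N\wedge R)_\alpha$ is a surjection onto a projective $\kappa[G]$-module, so it is onto on invariants. Thus the identity matrix is a linear combination of the values at $\alpha$ of homogeneous elements $t_l\in\mathcal T$. In particular, some coefficient of the polynomial $\det(\sum X_lt_l)$ does not vanish at $\alpha$. The adjugate matrix has invariant coefficients, so every coefficient of this determinant lies in $\mathfrak t_Y$. This proves the claim.

It follows that $v_n$ lies in the radical of $\mathfrak t_YA+\mathfrak k+I_n$. Choose a homogeneous $a\in\mathfrak t_YA+\mathfrak k$ which is a positive power of $v_n$ modulo $I_n$. By Lemmas \ref{norm} and \ref{nilpotent}, a power of $\Nm(a)$ comes from a class $u\in\pi_*N$. It is a positive power of $v_n$ modulo $I_n$ and lies in $\mathfrak t_Y+\mathfrak k$. So in $\pi_*(M\wedge R)$ the class $u$ differs from a transfer by an element of the Hurewicz kernel. That element is nilpotent. Hence a power of $u$ is a transfer.
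\end{proof}

\begin{proof}[Proof of Theorem \ref{sequence}]
For $j\ge r$ use Proposition \ref{large}. For $j<r$ and $(j,p)$ not exceptional, Theorem \ref{stabilizers} lets us use Proposition \ref{small} with $Y=S$. In the exceptional cases we have to check its hypothesis for $Y=D$. We argue with leading terms as in \cite[Chapter 8]{Rav}.

By Chouinard's theorem \cite{Cho}, projectivity can be tested on elementary abelian subgroups. These are cyclic because $\End(F)$ is a domain. So let $g(x)=x+ax^{p^m}+\cdots$ have order $p$. The classes $b_i$ with $i<p^m-1$ vanish on $g$. Hence $g-1$ lowers the skeleton filtration of $(N\wedge D)_\alpha$ by $2(p^m-1)$. On the associated graded it is $\pm a$ times the Milnor primitive of this degree in the even part of the Steenrod algebra. For $p=3$ this is $P^1$. For $p=2$ it is the double of $Q_0$ or $Q_1$. In each case the primitive generates a truncated polynomial algebra of height $p$ over which the homology of $D$ is free. So the rank of $(g-1)^{p-1}$ is at least $1/p$ times the dimension, and the module is free over $\kappa[\langle g\rangle]$.
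\end{proof}

Theorem \ref{vn} is contained in Theorem \ref{sequence}. For $k<3$ it follows from the case $k=3$.

\section{The bordism classes of framed manifolds}\label{framed}

In this section we apply the classes $u_j$ to the stable stems. Set
$$K_m=N/(u_0,\ldots,u_m).$$
The ideal $(u_0,\ldots,u_j)$ of $A$ has radical $I_{j+1}$. The generators lie in a finitely generated polynomial subring, which is Cohen--Macaulay. So $u_0,u_1,\ldots$ is a regular sequence in $A$.

For $T=MU$ or $T=H=H\F_p$ we use the filtration
$$\Gamma^t_TY=\Tot\,\tau_{\ge t}(T^{\wedge\bullet+1}\wedge Y),$$
compare \cite{GIKR}. This is a lax symmetric monoidal functor from spectra to complete filtered spectra, and the homotopy of its associated graded is the $E_2$-term of the $T$-based Adams spectral sequence. It preserves cofibre sequences which are short exact in $T$-homology, because these are short exact on homotopy in each cosimplicial degree.

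\begin{prop}\label{detect}
Let $X$ be a bounded below $N$-algebra in which $u_0,\ldots,u_m$ are transfers. If $x\in\pi_dN$ maps to zero in $A$ and in $\pi_dK_m$, then it maps to zero in $\pi_dX$.
\end{prop}

\begin{proof}
Write $\Gamma=\Gamma_{MU}^{d+1}$. For $Y$ bounded below, the cofibre of $\Gamma Y\to Y$ is $\Tot\tau_{\le d}(MU^{\wedge\bullet+1}\wedge Y)$. It has no homotopy above degree $d$, and its $d$th homotopy group injects into $MU_dY$. Hence
\begin{equation}\label{kernel}
\pi_d\Gamma Y=\ker(\pi_dY\to MU_dY).
\end{equation}
If $Y$ is an $MU$-module, the cosimplicial object is split and $\Gamma Y=\tau_{\ge d+1}Y$.

By assumption, each arrow $u_j:\Sigma^{|u_j|}N\to N$ maps to the arrow $Q\otimes_NX\to X$. Tensor these maps over $N$ and apply $\Gamma$. The result is a map of $(m+1)$-cubes. By regularity, the total cofibre of the source is $\Gamma K_m$. Let $L$ be the total cofibre of the target. We obtain a commutative square
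$$\begin{array}{ccc}
\pi_d\Gamma N&\lra&\pi_d\Gamma K_m\\
\downarrow&&\downarrow\\
\pi_d\Gamma(X^{\otimes m+1})&\lra&\pi_dL.
\end{array}$$
Every vertex of the target cube except the last is $\Gamma$ of an $MU$-module, and so it is $d$-connected. The same then holds for the colimit of these vertices. Hence the lower arrow is injective.

By (\ref{kernel}), the class $x$ lies in the upper left group and vanishes in the upper right one. So it vanishes in $\pi_dX^{\otimes m+1}$. Multiplying the factors gives the claim.
\end{proof}

\begin{prop}\label{filtration}
There is a constant $C'$, depending only on $k$ and $p$, with the following property. If $m\ge r$ and $2p^{m+1}-2>d$, then every class in $\pi_dS$ of Adams filtration at least $C'(m+1)$ maps to zero in $\pi_dK_m$.
\end{prop}

\begin{proof}
Let $\overline H$ be the fibre of $S\to H$. Say that a connective spectrum $Y$ has \emph{exponent} $a$ if
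$$\overline H{}^{\wedge a}\wedge Y\wedge Z\lra Y\wedge Z$$
is zero on $\pi_i$ for all $i\le d$ and all connective $Z$. This property passes to retracts and to smash products with connective spectra. Exponents add in extensions.

By \cite[Section 3]{Str}, the quotient of $E$ by a regular sequence has a unital $E$-bilinear product. In particular, the ideal generated by the sequence acts by null maps on the quotient.

We first bound the exponent of
$$Y_0=E/(v_0,\ldots,v_{r-1},u_r,\ldots,u_m).$$
Changing $u_j$ by an element of $I_r$ does not change $Y_0$. So for this step we may assume $u_j\in v_j^e+I_jI^{e-1}$. The Adams spectral sequence of $E$ collapses. Its filtration is the $I$-adic one, and its $E_2$-term is the polynomial ring $\gr_IA=(A/I)[\bar v_0,\bar v_1,\ldots]$. Lift $v_0,\ldots,v_{r-1}$ to $\Gamma_HE$ in Adams filtration $1$, lift $u_r,\ldots,u_m$ in Adams filtration $e$, and let $\mathcal Y$ be the quotient of $\Gamma_HE$ by these lifts. Its underlying spectrum is $Y_0$.

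The leading forms satisfy $\bar u_j\equiv\bar v_j^e$ modulo $(\bar v_0,\ldots,\bar v_{j-1})$. So they form a regular sequence, and the associated graded of $\mathcal Y$ has homotopy
$$\gr_IA/(\bar v_0,\ldots,\bar v_{r-1},\bar u_r,\ldots,\bar u_m).$$
The $\bar v_j$ with $j>m$ do not occur in stems $\le d$. By descending lexicographic induction, the quotient is spanned over $A/I$ in this range by monomials with all exponents less than $e$. Hence it vanishes there in Adams filtration $\ge a$, where $a=e(m+1)$. It is finite in each bidegree, so completeness gives
$$\pi_i\mathcal Y^{i+a}=0\qquad(i\le d).$$

Let $X$ be the $d$-skeleton of a minimal cell structure on $\overline H{}^{\wedge a}$. The map $X\to S\to E$ lifts to $\pi_0\Gamma^a_H(X^\vee\wedge E)$. The quotient of $\Gamma_H(X^\vee\wedge E)$ by our lifts is built from one shift of $\mathcal Y$ for each cell of $X$. An $i$-cell contributes $\pi_i\mathcal Y^{i+a}=0$ to the group in question. Hence $X\to Y_0$ is null. Using the product, so is $X\wedge Y_0\to Y_0$. Thus $Y_0$ has exponent $e(m+1)$.

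Next consider $Y=MU\wedge K_m=E/(u_0,\ldots,u_m)$. Choose $c$ with $v_i^c\in(u_0,\ldots,u_{r-1})$ for all $i<r$. Then $Y$ is a retract of $Y/(v_0^c,\ldots,v_{r-1}^c)$, which is built from $(2c)^r$ nonnegative suspensions of $Y_0$.

Finally, by Lemma \ref{nilpotent}, the spectrum $K_m$ is a retract of the cofibre of $K_m\wedge\overline{MU}{}^{\wedge\nu}\to K_m$. This cofibre is built from the spectra $Y\wedge\overline{MU}{}^{\wedge i}$ with $0\le i<\nu$. So $K_m$ has exponent $\nu(2c)^re(m+1)$, and we can take $C'=\nu(2c)^re$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $k\ge3$ and work one prime at a time. The class $x$ is torsion, so it vanishes in $A$. If $p>k$, then $q=1$ and $N\to P$ is an equivalence. So $N$ is an $MU$-module and $x$ vanishes in $\pi_dN$.

For each of the finitely many other primes take $m=r+\lceil\log_pd\rceil$. Choose $C$ such that $C\log d\ge C'(m+1)$ for all $d\ge2$ and all these primes. Then $x$ vanishes in $K_m$ by Proposition \ref{filtration}. By Theorem \ref{sequence} and Proposition \ref{detect} it vanishes in $M\wedge D\wedge D^\vee$. The degree of the composite
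$$S\lra D\wedge D^\vee\lra S$$
is the Euler characteristic of $D$, which divides $24$. Hence $24x$ vanishes in $\pi_dM$.

For the last statement we use the maps $MU\langle2k\rangle\to MO\langle 2k\rangle\to MString\to tmf$. Behrens, Mahowald and Quigley \cite[Section 1]{BMQ} construct a $v_2$-periodic family at $2$ which maps to the classes $\Delta^{8t}\bar\kappa$ of order $8$ in $\pi_*tmf$. At $3$, the $v_2$-periodic family $\beta_{9t+1}$ of Behrens and Pemmaraju \cite{BP} maps to classes of order $3$, see \cite[Section 6]{BS}. The self maps in question are zero in mod $p$ homology. So the $t$th member of either family has Adams filtration at least $t$, while its degree is linear in $t$. Any integer which can replace $24$ is therefore divisible by $8$ and by $3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{families}]
Let $u=u_n$. It is a transfer in $M$. Torsion classes of $\pi_*S$ act trivially on the homotopy of an $MU$-module, so $u$ annihilates their images in $\pi_*M$.

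Let $v$ be a $v_n$-self map of $Z$. Regard $u$ and $v$ as elements of $\pi_*(N\wedge Z\wedge Z^\vee)$, where $u$ is central. Suitable powers of them have the same degree and the same $K(j)$-Hurewicz image for all $0\le j\le\infty$, namely a power of $v_n$ for $j=n$ and zero otherwise. The difference of these powers is nilpotent by \cite[Theorem 3]{HS}, and it is $p$-power torsion. Raising to a high $p$-power gives $u^a=v^b$ for some $a,b\ge1$. Hence $x_{t+b}=u^ax_t=0$ in $\pi_*M$ for all $t\ge0$. This is (i).

Multiplication by $u$ is a $K(n)$-equivalence of $M$. So $L_{K(n)}M$ is a retract of the localization of an $MU$-module, and its unit extends over $MU$. This gives a complex orientation. A unital map $M\to E_n^{hG}$ factors through $L_{K(n)}M$, and so it produces a $G$-invariant complex orientation of $E_n$. An element of order $p$ in $G$ is a strict automorphism. It fixes the periodicity class modulo the maximal ideal, and it would therefore fix a coordinate on the formal group over the residue field. This is impossible, and (ii) follows.
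\end{proof}

\begin{thebibliography}{GIKR}

\bibitem[Abd]{Abd} H.~H. Abdallah, \emph{On the cobordism groups of $O\langle n\rangle$-manifolds}, arXiv:2609.28804.

\bibitem[AHR]{AHR} M.~Ando, M.~J. Hopkins and C.~Rezk, \emph{Multiplicative orientations of $KO$-theory and of the spectrum of topological modular forms}, preprint, 2010.

\bibitem[AHS]{AHS} M.~Ando, M.~J. Hopkins and N.~P. Strickland, \emph{Elliptic spectra, the Witten genus and the theorem of the cube}, Invent. Math. \textbf{146} (2001).

\bibitem[BHS]{BHS} R.~Burklund, J.~Hahn and A.~Senger, \emph{On the boundaries of highly connected, almost closed manifolds}, Acta Math. \textbf{231} (2023).

\bibitem[BMQ]{BMQ} M.~Behrens, M.~Mahowald and J.~D. Quigley, \emph{The $2$-primary Hurewicz image of tmf}, Geom. Topol. \textbf{27} (2023), arXiv:2011.08956.

\bibitem[BP]{BP} M.~Behrens and S.~Pemmaraju, \emph{On the existence of the self map $v_2^9$ on the Smith--Toda complex $V(1)$ at the prime $3$}, Contemp. Math. \textbf{346} (2004), arXiv:math/0303223.

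\bibitem[BS]{BS} E.~Belmont and K.~Shimomura, \emph{Beta families arising from a $v_2^9$ self map on $S/(3,v_1^8)$}, Algebr. Geom. Topol. \textbf{23} (2023), arXiv:2109.01059.

\bibitem[Cha]{Cha} H.~Chatham, \emph{An orientation map for height $p-1$ real $E$ theory}, arXiv:1908.11496.

\bibitem[Cho]{Cho} L.~G. Chouinard, \emph{Projectivity and relative projectivity over group rings}, J. Pure Appl. Algebra \textbf{7} (1976).

\bibitem[DHS]{DHS} E.~S. Devinatz, M.~J. Hopkins and J.~H. Smith, \emph{Nilpotence and stable homotopy theory I}, Ann. of Math. \textbf{128} (1988).

\bibitem[GIKR]{GIKR} B.~Gheorghe, D.~C. Isaksen, A.~Krause and N.~Ricka, \emph{$\C$-motivic modular forms}, J. Eur. Math. Soc. \textbf{24} (2022).

\bibitem[Gro]{Gro} A.~Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 I)}, Expos\'e VII, Lecture Notes in Math. 288, Springer, 1972.

\bibitem[Hov]{Hov} M.~Hovey, \emph{$v_n$-elements in ring spectra and applications to bordism theory}, Duke Math. J. \textbf{88} (1997).

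\bibitem[HR]{HR} M.~Hovey and D.~C. Ravenel, \emph{The $7$-connected cobordism ring at $p=3$}, Trans. Amer. Math. Soc. \textbf{347} (1995).

\bibitem[HS]{HS} M.~J. Hopkins and J.~H. Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. \textbf{148} (1998).

\bibitem[LO]{LO} G.~Laures and M.~Olbermann, \emph{Cannibalistic classes of string bundles}, arXiv preprint, 2017.

\bibitem[Mat]{Mat} A.~Mathew, \emph{The homology of tmf}, Homology Homotopy Appl. \textbf{18} (2016).

\bibitem[Rav]{Rav} D.~C. Ravenel, \emph{Nilpotence and periodicity in stable homotopy theory}, Ann. of Math. Stud. 128, Princeton Univ. Press, 1992.

\bibitem[Sta]{Sta} The Stacks project authors, \emph{The Stacks project}.

\bibitem[Sto]{Sto} S.~Stolz, \emph{Hochzusammenh\"angende Mannigfaltigkeiten und ihre R\"ander}, Lecture Notes in Math. 1116, Springer, 1985.

\bibitem[Str]{Str} N.~P. Strickland, \emph{Products on $MU$-modules}, Trans. Amer. Math. Soc. \textbf{351} (1999).

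\bibitem[Wil]{Wil} W.~S. Wilson, \emph{The $\Omega$-spectrum for Brown--Peterson cohomology I}, Comment. Math. Helv. \textbf{48} (1973).

\end{thebibliography}

\end{document}
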